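\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathsf M}
\newcommand{\D}{\mathsf D}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\Free}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\ModOp}{\mathrm{ModOp}}
\newcommand{\Prd}{\mathrm{Prpd}}
\newcommand{\ptPrd}{\mathrm{ptPrpd}}
\newcommand{\Env}{\mathrm{Env}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
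\title{Modular operads through operations with few outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Willwacher showed that the homotopy theory of cyclic operads is determined by the operations with at most one output. We extend his theorem to modular operads and find the exact number of outputs that is needed in each genus and arity. We also construct an explicit right adjoint to the forgetful functor, and give applications to formality and to modular envelopes.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a unital modular operad with components $P((g,n))$ in genera $g\leq\gamma$, where $0\leq\gamma\leq\infty$. For $\gamma=0$ this is a cyclic operad. If we call $k$ of the $n$ legs outputs and the others inputs, then $P$ becomes a properad. The unit of $P$ provides a symmetric operation $b$ with two inputs and no output, and we call a properad with such an operation \emph{pointed}. Now fix integers $0\leq\kappa(g,n)\leq n-1$ and keep only the operations with $k\leq\kappa(g,n)$ outputs. This defines a forgetful functor
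\[
F\colon \ModOp_\gamma\to\ptPrd_\kappa
\]
to pointed properads truncated by $\kappa$. Following \cite{W}, we have no operations without inputs, so we assume $n\geq1$ and $(g,n)\neq(0,1)$. Operations without inputs are added in section \ref{sec:closed}.

For $\gamma=0$ and $\kappa=1$ an object of the target is an operad ($k=1$) together with a pointed right module ($k=0$). In this case Willwacher \cite[Theorem 1.1]{W} proved that $F$ is homotopically fully faithful on augmented dg objects over $\Q$. Arakawa, Carmona and Pratali \cite[section 6]{ACP} extended his result to all symmetric monoidal $\infty$-categories and identified the essential image.

We determine all $\gamma$ and $\kappa$ for which these statements hold. Call a pointed properad \emph{nondegenerate} if all maps that turn an output into an input by composition with $b$ are equivalences. In the dg setting $F$ is right Quillen, and we write $G$ for its left adjoint.

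\begin{thm}\label{thm:main}
Let $0\leq\gamma\leq\infty$ and put $N_0=\max(1,2\gamma)$. The following conditions on $\kappa$ are equivalent.
\begin{enumerate}
\item[(a)] For all $(g,n)$ we have
\[
\kappa(g,n)\geq\min(n-1,\,N_0-2g).
\]
\item[(b)] For every symmetric monoidal $\infty$-category $\V$ the functor $F\colon\ModOp_\gamma(\V)\to\ptPrd_\kappa(\V)$ is fully faithful, and its essential image consists of the nondegenerate objects.
\item[(c)] For every dg modular operad $P$ the derived counit $LG(F(P))\to P$ is a weak equivalence.
\item[(d)] The functor $F$ is faithful on the homotopy category of dg modular operads.
\end{enumerate}
The equivalence remains true if {\rm(c)} and {\rm(d)} are read in the categories of augmented objects.
\end{thm}

The theorem of \cite{W} is the implication (a)$\Rightarrow$(c) for $\gamma=0$ and $\kappa=1$. For $1\leq\gamma<\infty$ one needs $2(\gamma-g)$ outputs in genus $g$, as far as the arity permits. In particular, the part of top genus is only needed as a module. A bound of $k$ outputs in all genera and arities suffices if and only if $k\geq\max(1,2\gamma)$. For $\gamma=\infty$, modular operads embed into ordinary genus graded pointed properads in which every operation has an input, and no further operations can be dropped.

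The growth of the bound is a homotopical effect. On the level of strict morphisms two outputs suffice for every $\gamma$, since they allow one to express a single composition or contraction.

Theorem \ref{thm:main} computes the space of maps from $F(P)$ to a nondegenerate object. Our second result removes the nondegeneracy hypothesis. To our knowledge its homotopical content is new already for cyclic operads. For $N_0\leq N\leq\infty$ put
\[
\kappa_N(g,n)=\min(n-1,N-2g),
\]
so that $\kappa_{N_0}$ is the optimal bound in (a). We write $Q(g,S,I)$ for the operations of genus $g$ in a properad $Q$ with set of legs $S$ and set of inputs $I\subset S$.

\begin{thm}\label{thm:right}
Let $\kappa=\kappa_N$, and let $\V$ be a symmetric monoidal $\infty$-category with finite limits. Then $F$ has a right adjoint $R$, given by the finite limit
\begin{equation}\label{equ:R}
R(Q)((g,S))\simeq\lim_{I\subset S,\ |S\setminus I|\leq\kappa(g,|S|)}Q(g,S,I)
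\end{equation}
along the maps induced by $b$. Thus $\Map(F(P),Q)\simeq\Map(P,R(Q))$ for every pointed $Q$, and $F$ preserves all colimits that exist.
\end{thm}

For example, let $A$ be any operad and $M$ any pointed right $A$-module. Then the homotopy fiber products over $M(S)$ of the objects $A(S\setminus\{s\})$, $s\in S$, form a cyclic operad, and it represents the maps from cyclic operads to the pair $(A,M)$.

We give two applications. The first compares modular operads with their underlying unpointed properads.

\begin{cor}\label{cor:formal}
Let $\kappa$ satisfy {\rm(a)} and let $P,P'$ be dg modular operads. A morphism $F(P)\to F(P')$ in the homotopy category of unpointed $\kappa$-truncated properads comes from a morphism in the homotopy category of modular operads if and only if it preserves the cohomology class of $b$. At any morphism $P\to P'$ there is a long exact sequence
\[
\cdots\to\pi_j\Map^h_{\ModOp_\gamma}(P,P')\to\pi_j\Map^h_{\Prd_\kappa}(F(P),F(P'))\to H^{-j}(P'((0,2)))^{S_2}\to\cdots.
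\]
Moreover, $P$ is formal as a modular operad if and only if $F(P)$ is formal as an unpointed $\kappa$-truncated properad.
\end{cor}

For the second application take $\kappa=n-1$. In genus zero $F$ then sends a cyclic operad to a pointed dioperad. Let $\Env_{mod}$ and $\Env_{prpd}$ be the $\infty$-categorical left adjoints to the restriction from $\gamma=\infty$ to $\gamma=0$, that is, the derived modular and properadic envelopes.

\begin{cor}\label{cor:env}
For every cyclic operad $P$ in a presentably symmetric monoidal $\infty$-category the natural map
\[
\Env_{prpd}(F(P))\to F(\Env_{mod}(P))
\]
is an equivalence.
\end{cor}

The idea of treating Willwacher's theorem as a localization of colored operads is taken from \cite{ACP}, where it is attributed to a suggestion of Horel. For colored cyclic operads in spaces, a description by modules due to Barkan and Steinebrunner is presented in \cite[section 4.3]{St}. The same notes relate modular $\infty$-operads to $\infty$-properads with duals. In that setting one has a copairing as well as a pairing, and no bound on the outputs, whereas our properads never contain a copairing. For cyclic operads in sets, formula \eqref{equ:R} is a one-colored form of the Chu construction, which Shulman \cite{Sh} exhibited as a right adjoint. The replacement of undirected edges by bivalent sinks is familiar from oriented graph complexes \cite{AZ,AWZ}. The combinatorial input we add is that spaces of acyclic orientations with bounded numbers of outputs are empty or contractible, together with a count that decides when they can be empty.

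\section{Prerequisites and colored operads}

\subsection{Conventions on algebras and posets}\label{sec:conv}
Dg vector spaces are defined over $\Q$ and are non-positively cohomologically graded. For a colored operad $\mathsf O$ in sets, the dg $\mathsf O$-algebras form a model category \cite[Theorem 2.1]{BM}. Its weak equivalences are the quasi-isomorphisms, and its fibrations are the maps that are surjective in negative degrees. Restriction along a map of colored operads is right Quillen and preserves all weak equivalences.

We write $\mathsf O^\otimes$ for the category of operators. Its objects are finite lists of colors. A morphism is a partially defined map of index sets, together with an operation into each entry of the target from the entries in its preimage. For a symmetric monoidal $\infty$-category $\V$, the $\infty$-category $\Alg_{\mathsf O}(\V)$ consists of the functors $\mathsf O^\otimes\to\V^\otimes$ over $\Fin$ that preserve inert morphisms \cite{HA}. We use two results of Hinich.

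\begin{itemize}
\item \emph{Rectification} \cite[Theorem 4.1.1]{HRect}. The $\infty$-category underlying the model category of $\mathsf O$-algebras in unbounded complexes over $\Q$ is canonically equivalent to $\Alg_{\mathsf O}(D(\Q))$, where $D(\Q)$ is the derived $\infty$-category.
\item \emph{Localization} \cite[1.3.6]{HLoc}. Let $f\colon\mathcal C\to\mathcal C'$ be a functor of ordinary categories. Suppose that for all $r\geq0$ all essential fibers of $\Fun([r],\mathcal C)\to\Fun([r],\mathcal C')$ have weakly contractible nerves. Then $f$ exhibits $\mathcal C'$ as the $\infty$-categorical localization of $\mathcal C$ at the morphisms inverted by $f$.
\end{itemize}

The inclusion of non-positively graded algebras into unbounded ones has truncation as a right adjoint. Both functors preserve quasi-isomorphisms, and the unit is an isomorphism. Hence our dg algebras present a full subcategory of $\Alg_{\mathsf O}(D(\Q))$.

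A poset is called contractible if its nerve is. In particular it is then nonempty. Monotone maps that are pointwise comparable are homotopic. By Quillen's Theorem A \cite{Qu}, a monotone map $p\colon Y\to X$ is a homotopy equivalence if all posets $p^{-1}(X_{\leq x})$ are contractible.

\subsection{Graphs and modular operads}
A \emph{type} is a pair $t=(g,S)$ of an integer $0\leq g\leq\gamma$ and a nonempty finite set $S$, with $|S|\geq2$ if $g=0$. We take all such $S$ inside a fixed infinite set, and we also speak of the type $(g,n)$, where $n=|S|$.

A \emph{graph} has finitely many vertices $v$, each with a type $t_v=(g_v,S_v)$. The elements of $\coprod_vS_v$ are the half-edges. Some of them are paired to form edges, and the others are the legs. Loops and multiple edges are allowed. Graphs are connected unless stated otherwise, and the genus of a graph is
\[
g=\sum_vg_v+\#\{\text{edges}\}-\#\{\text{vertices}\}+1.
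\]
We also allow the \emph{unit graph}, which has genus zero, two legs and no vertex.

Let $\M$ be the colored operad whose colors are the types and whose operations $(t_1,\dots,t_m)\to(g,S)$ are the isomorphism classes of graphs of genus $g$ with numbered vertices of types $t_1,\dots,t_m$ and with legs identified with $S$. Composition is substitution of graphs into vertices. We set
\[
\ModOp_\gamma(\V)=\Alg_\M(\V).
\]
Strict $\M$-algebras are the unital version of the modular operads of \cite{GK}, truncated at genus $\gamma$. For $\gamma=0$ they are the cyclic operads of \cite{W}. We write $\one$ for the initial dg modular operad, which is spanned by the unit. Augmented objects are objects over $\one$, or over $F(\one)$ on the properad side.

A connected subgraph of an operation of $\M$, with all half-edges at its vertices retained, is again an operation of $\M$. Indeed, it has a leg and genus at most $\gamma$. If its genus is zero, then it is a tree whose vertices are at least bivalent, so it has at least two legs.

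\subsection{Pointed properads}
Fix $\kappa$. For a type $(g,S)$ we call $I\subset S$ \emph{admissible} if $|S\setminus I|\leq\kappa(g,|S|)$. The elements of $I$ are the inputs, and those of $S\setminus I$ are the outputs. The set $S$ is admissible, and so is every superset of an admissible set.

Consider the colored operad whose colors are the triples $(g,S,I)$ with $I$ admissible and whose operations are the connected directed graphs without directed cycles. Here every edge joins an output to an input, and legs keep their direction. This is a full suboperad of the operad for genus graded properads. Its algebras are the \emph{$\kappa$-truncated properads}, and we denote their category by $\Prd_\kappa$.

Let $\D$ be the operad with the same colors whose graphs may in addition contain unnumbered \emph{sinks}. A sink is a vertex of genus zero with two unlabeled inputs and no output. A strict $\D$-algebra is a $\kappa$-truncated properad with an $S_2$-invariant element $b$ of genus zero with two inputs and no output: one evaluates a graph by placing $b$ at each sink. We set
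\[
\ptPrd_\kappa(\V)=\Alg_\D(\V).
\]
Suppose that $\gamma=0$ and $\kappa=1$. A directed tree then either has one output leg and no vertex without output, or it has no output leg and exactly one such vertex. Hence a $\D$-algebra is an operad in arities $\geq1$ with a pointed right module in arities $\geq2$.

Erasing the sinks and the directions defines a map of operads $\phi\colon\D\to\M$, and $F$ is restriction along $\phi$. We describe $\D$ in terms of this map.

\begin{defn}
Let $\Gamma$ be an operation of $\M$ with output $(g,S)$, and let $I\subset S$ be admissible. An \emph{orientation of $\Gamma$ with boundary $I$} is a set $J$ of half-edges such that every $J\cap S_v$ is admissible and the following conditions hold.
\begin{enumerate}
\item[(O1)] No edge has both of its halves in $J$.
\item[(O2)] Every leg in $J$ belongs to $I$.
\item[(O3)] If each edge meeting $J$ is directed towards its half in $J$, then there is no directed cycle. A directed loop counts as a cycle.
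\end{enumerate}
The unit graph has the single orientation $J=\emptyset$ for each admissible $I$.
\end{defn}

\begin{lemma}\label{lem:D}
The map $\phi$ identifies the operations $((t_1,I_1),\dots,(t_m,I_m))\to(t,I)$ of $\D$ with those operations $\Gamma\colon(t_1,\dots,t_m)\to t$ of $\M$ for which $\coprod_iI_i$ is an orientation with boundary $I$.
\end{lemma}
\begin{proof}
Two sinks are never adjacent. If $m\geq1$, a sink therefore either joins two outputs of numbered vertices, or it joins one such output to an input leg. So the directed graph is recovered from $\Gamma$ by inserting a sink on each edge with two outputs and on each leg in $I$ that is an output of its vertex. This produces a directed graph with the prescribed colors exactly when (O1) and (O2) hold. A sink lies on no directed cycle, so acyclicity is (O3).

If $m=0$, the only directed graphs are the identity strand and a single sink. They account for all admissible $I$, since $\kappa(0,2)\leq1$.
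\end{proof}

In particular there is an operation $(t,I)\to(t,I')$ over the identity of $t$ if and only if $I\subset I'$, and it is unique. We call it a \emph{capping}, since it attaches $b$ to the outputs in $I'\setminus I$. A $\D$-algebra is nondegenerate if and only if it inverts all cappings.

\section{Orientations}

\subsection{Posets of orientations are empty or contractible}
We begin with a single graph. It will be important to allow more general conditions at the vertices than a bound on the number of outputs.

\begin{lemma}\label{lem:contr}
Let $\Gamma$ be a possibly disconnected or empty graph without unit components, and let $I$ be a set of its legs. For each vertex $v$ let $\mF_v$ be a family of subsets of $S_v$ that is closed under passing to supersets. Let $X(\Gamma,I,\mF)$ be the poset, ordered by inclusion, of the sets $J$ of half-edges that satisfy {\rm(O1)--(O3)} and $J\cap S_v\in\mF_v$ for all $v$. Then $X(\Gamma,I,\mF)$ is empty or contractible.
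\end{lemma}
\begin{proof}
We use induction on the number of vertices. For the empty graph the poset is a point. Otherwise suppose that $X=X(\Gamma,I,\mF)$ contains an element $J_0$. By (O3) there is a vertex $v$ at which no edge directed by $J_0$ ends. Then $J_0\cap S_v\subset I$ by (O2), and hence
\begin{equation}\label{equ:source}
I\cap S_v\in\mF_v.
\end{equation}
Let $A$ be the set of half-edges at $v$ that are not legs. Let $B$ be the set of half-edges at other vertices that are paired with an element of $A$. For an arbitrary $J\in X$ put
\[
J_1=J\cup(I\cap S_v),\qquad J_2=J_1\setminus A,\qquad J_3=J_2\cup B.
\]
The set $J_1$ lies in $X$, since we have only added legs from $I$. The set $J_2$ lies in $X$ by \eqref{equ:source}, since (O1)--(O3) pass to subsets. The set $J_3$ satisfies (O1) because it is disjoint from $A$. It satisfies (O3) because each newly directed edge starts at $v$, and no directed edge ends at $v$. So $J_3\in X$ as well.

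All three sets depend monotonically on $J$, and $J\subset J_1\supset J_2\subset J_3$. Thus $J\mapsto J_3$ is homotopic to the identity. It is a retraction onto
\[
X'=\{J\in X\mid J\cap S_v=I\cap S_v,\ B\subset J\}.
\]
Let $\Gamma'$ be obtained by deleting $v$ and its half-edges, so that the elements of $B$ become legs. The map $J\mapsto J\setminus S_v$ identifies $X'$ with the subposet of
\[
X''=X(\Gamma',(I\setminus S_v)\cup B,\mF)
\]
of the sets containing $B$. This subposet is a deformation retract of $X''$, by the map $J\mapsto J\cup B$. Hence $X\simeq X''$, and the induction hypothesis applies.
\end{proof}

Next we consider iterated substitutions. A \emph{composition tree} $\tau$ with root type $t$ is defined recursively. It is either the type $t$ alone, or an operation $\Gamma$ of $\M$ with output $t$ together with a composition tree $\tau_v$ of root type $t_v$ for each vertex $v$ of $\Gamma$. An \emph{orientation} of $\tau$ is a choice of an admissible set for each occurrence of a type in $\tau$, such that every graph in $\tau$ becomes an operation of $\D$. The orientations form a poset $L(\tau)$ under componentwise inclusion.

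\begin{prop}\label{prop:trees}
For every $\kappa$ and every composition tree $\tau$ the poset $L(\tau)$ is empty or contractible.
\end{prop}
\begin{proof}
Let $(g,S)$ be the root type, and let $L(\tau,I)\subset L(\tau)$ consist of the orientations with the set $I$ at the root. Enlarging the set at the root only weakens (O2). It therefore defines monotone maps
\begin{equation}\label{equ:enlarge}
L(\tau,I)\to L(\tau,I')\qquad\text{for }I\subset I'.
\end{equation}
In particular $L(\tau)$ deformation retracts onto $L(\tau,S)$. We show by induction on $\tau$ that each $L(\tau,I)$ is empty or contractible.

If $\tau$ is a single type or the unit graph, then $L(\tau,I)$ is a point. Otherwise write $\tau=(\Gamma,(\tau_v)_v)$ and put
\[
\mF_v=\{I'\subset S_v\text{ admissible}\mid L(\tau_v,I')\neq\emptyset\}.
\]
These families are closed under supersets by \eqref{equ:enlarge}. Recording the sets at the roots of the $\tau_v$ gives a monotone map
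\[
p\colon L(\tau,I)\to X=X(\Gamma,I,\mF).
\]
For $J\in X$, the maps \eqref{equ:enlarge} for the $\tau_v$ give a deformation retraction of $p^{-1}(X_{\leq J})$ onto
\[
p^{-1}(J)=\prod_vL(\tau_v,J\cap S_v).
\]
The factors are nonempty by the definition of $\mF_v$, and hence contractible by induction. So $p$ is a homotopy equivalence, and we conclude by Lemma \ref{lem:contr}.
\end{proof}

\subsection{Existence of orientations}
We call $\kappa$ \emph{saturated} if every operation of $\M$ has an orientation with each admissible boundary.

\begin{lemma}\label{lem:exist}
For $N_0\leq N\leq\infty$ the bound $\kappa_N$ is saturated.
\end{lemma}
\begin{proof}
We use induction on the number of vertices, the unit graph being clear. Let $\Gamma$ have output $(g,S)$, and let $I$ be admissible. This means that $I\neq\emptyset$ and $2g+k\leq N$, where $k=|S\setminus I|$. Put $k_v=|S_v\setminus I|$. Since $\sum_vk_v=k+2\#\{\text{edges}\}$, the formula for the genus gives
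\begin{equation}\label{equ:count}
\sum_v(2g_v+k_v-2)=2g+k-2\leq N-2.
\end{equation}

We claim that $I\cap S_v$ is admissible for some $v$. For $N=\infty$ any vertex meeting $I$ will do. Let $N$ be finite and suppose that the claim fails. A vertex meeting $I$ then has $2g_v+k_v>N$, so it contributes at least $N-1\geq0$ to \eqref{equ:count}. Any other vertex contributes $2g_v+|S_v|-2\geq0$. Since some vertex meets $I$, the sum is at least $N-1$, a contradiction.

Delete such a vertex $v$. On each remaining component take as inputs the legs in $I$ and the half-edges that were paired with half-edges at $v$. There is at least one of the latter. The component has genus at most $g$ and at most $k$ outputs, so this boundary is admissible. Orient the components by induction and add the set $I\cap S_v$. Conditions (O1)--(O3) hold for the result, because it contains no half of an edge at $v$.
\end{proof}

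\subsection{Graphs without orientations}

\begin{lemma}\label{lem:nonexist}
If $\kappa(g,n)<\kappa_{N_0}(g,n)$ for some $(g,n)$, then some operation of $\M$ has no orientation, with any boundary.
\end{lemma}
\begin{proof}
In an orientation every edge has a half that is an output, by (O1). Both halves of a loop are outputs, by (O1) and (O3). Put $k=\kappa_{N_0}(g,n)\geq1$. We give a graph in which some vertex of type $(g,n)$ is forced to have at least $k$ outputs.
\begin{itemize}
\item If $\gamma=0$, then $k=1$. Take two vertices of type $(0,n)$ joined by an edge.
\item If $\gamma\geq1$ and $k=2j$, take one vertex of type $(g,n)$ with $j$ loops. This graph has genus $g+j$, where $1\leq g+j\leq\gamma$, and it has $n-k\geq1$ legs.
\item If $\gamma\geq1$ and $k=2j+1$, then by parity $k=n-1<2(\gamma-g)$, so that $g+j+1\leq\gamma$. Take a vertex of type $(g,n)$ with $j$ loops, one leg, and one edge to a vertex of type $(1,1)$. Since $\kappa(1,1)=0$, this edge uses an output of the first vertex.\qedhere
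\end{itemize}
\end{proof}

\section{The functor $F$ and its right adjoint}

\subsection{$F$ as restriction along a localization}

\begin{prop}\label{prop:loc}
If every composition tree has an orientation, then statement {\rm(b)} of Theorem \ref{thm:main} holds.
\end{prop}
\begin{proof}
We apply Hinich's localization lemma to $\phi^\otimes\colon\D^\otimes\to\M^\otimes$. The isomorphisms of $\M^\otimes$ permute lists and relabel legs. They lift along $\phi^\otimes$ with any prescribed source, so we may use strict fibers in place of essential ones.

Let $\sigma$ be a chain of $r$ composable morphisms in $\M^\otimes$. It decomposes into composition trees $\tau_1,\dots,\tau_l$. Their roots are the entries of the last list, and the entries of earlier lists on which the next map is undefined. By Lemma \ref{lem:D}, a lift of $\sigma$ is an orientation of each $\tau_i$. A morphism of lifts over the identity of $\sigma$ consists of a capping at each entry. Its naturality is automatic, because $\phi^\otimes$ is faithful. The fiber over $\sigma$ is therefore $\prod_iL(\tau_i)$, which is contractible by Proposition \ref{prop:trees}.

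Hence $\phi^\otimes$ is the localization at the morphisms that it inverts. Up to isomorphisms these are the lists of cappings. Apply the universal property to the targets $\V^\otimes$ and $\Fin$ and pass to fibers. We find that
\[
\Fun_{/\Fin}(\M^\otimes,\V^\otimes)\to\Fun_{/\Fin}(\D^\otimes,\V^\otimes)
\]
is fully faithful, and that its essential image consists of the functors inverting the lists of cappings. The functor $\phi^\otimes$ preserves inert morphisms, and every inert morphism of $\M^\otimes$ has an inert lift. So a functor on $\M^\otimes$ is an algebra if and only if its restriction is. Finally, an algebra inverts all lists of cappings if and only if it is nondegenerate.
\end{proof}

\subsection{A morphism that $F$ does not detect}

\begin{prop}\label{prop:fail}
Suppose that some operation $\Gamma$ of $\M$ has no orientation. Then there are morphisms $f,f_0\colon C\to Z$ of augmented dg modular operads that are distinct in the homotopy category, and whose images under $F$ agree in the homotopy category. Both assertions hold with and without augmentations.
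\end{prop}
\begin{proof}
A \emph{decorated graph} of type $t$ is a graph $\Delta$ with output $t$ and unnumbered vertices, in which each vertex is identified, together with its genus and half-edges, with some vertex of $\Gamma$. Repetitions are allowed, and the unit graph is included. Let $E$ be the acyclic complex with basis $h,e$, where $|h|=-1$ and $dh=e$. Define
\[
C(t)=\bigoplus_\Delta C_\Delta,\qquad C_\Delta=\Big(\bigotimes_{\text{edges of }\Delta}E\Big)_{\mathrm{Aut}(\Delta)},
\]
with the sum over the isomorphism classes of decorated graphs of type $t$. Gluing graphs, with the label $e$ on the new edges, makes $C$ an augmented dg modular operad. Note that $C_\Delta$ is acyclic as soon as $\Delta$ has an edge.

Cutting along the $e$-edges shows that $C$ is free as a graded modular operad. Its generators are the graphs that have at least one vertex and only $h$-edges. The differential of a generator is a sum of graphs with an $e$-edge, and these are composites of generators with fewer edges. Since we work over $\Q$, it follows that $C$ is cofibrant.

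Let $Y$ be the span of the generators whose underlying graph has no orientation, with the zero differential. It contains the generator $z$ given by $\Gamma$ with its tautological decoration. This decorated graph has no nontrivial automorphisms, so $z\neq0$. Let $Z=\one\oplus Y$ be the modular operad in which all compositions and contractions of elements of $Y$ vanish. Let $f_0\colon C\to Z$ send all generators to zero. Let $f$ send the generators spanning $Y$ to themselves and the others to zero. Both maps vanish on graphs with an $e$-edge, so both commute with the differentials.

\emph{The maps $f$ and $f_0$ are not homotopic.} Let $\widetilde Y$ be a functorial path object of $Y$ in dg vector spaces. Then $\one\oplus\widetilde Y$, again with vanishing compositions and contractions, is a path object for $Z$. This holds with or without augmentations, because fibrations need only be surjective in negative degrees. Since $C$ is cofibrant and $Z$ is fibrant, an equality $f=f_0$ in the homotopy category would give a homotopy $H\colon C\to\one\oplus\widetilde Y$. Comparison with $f_0$ shows that $H$ sends the generators into $\widetilde Y$. It therefore vanishes on graphs with an $e$-edge, and $H(z)$ is a cocycle. Its endpoints $z$ and $0$ are then cohomologous in $Y$, which is impossible.

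\emph{The maps $F(f)$ and $F(f_0)$ agree in the homotopy category.} For a color $(t,I)$ of $\D$ let
\[
K(t,I)\subset F(C)(t,I)=C(t)
\]
be the sum of the $C_\Delta$ for which $\Delta$ has an orientation with boundary $I$. By Lemma \ref{lem:D}, substituting oriented graphs into an operation of $\D$ gives an oriented graph. Hence $K$ is a dg $\D$-subalgebra of $F(C)$, and it inherits the augmentation. A graph without edges has an orientation with every admissible boundary. So all omitted summands are acyclic, and $K\to F(C)$ is a quasi-isomorphism. The maps $F(f)$ and $F(f_0)$ have the same restriction to $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assume (a), that is, $\kappa\geq\kappa_{N_0}$. By Lemma \ref{lem:exist} we can orient any composition tree for the bound $\kappa_{N_0}$, starting at the root and proceeding one graph at a time. The result is also an orientation for $\kappa$. So (b) follows from Proposition \ref{prop:loc}.

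Assume (b) and take $\V=D(\Q)$. By the rectification statements of section \ref{sec:conv}, $F$ is fully faithful on the $\infty$-category of dg modular operads. This is equivalent to (c). In the augmented categories the left adjoint, the cofibrant replacements and the counit are computed on the underlying objects, so (c) holds there too.

In either setting (c) says that $F$ is fully faithful on homotopy categories, so it implies (d). Finally, if (a) fails, then (d) fails in both settings by Lemma \ref{lem:nonexist} and Proposition \ref{prop:fail}.
\hfill\qed

\subsection{Free objects and proof of Theorem \ref{thm:right}}\label{sec:right}
We prove the theorem for any saturated $\kappa$, which suffices by Lemma \ref{lem:exist}. Assume first that $\V$ is presentably symmetric monoidal.

Let $\mathcal T$ be the set of types, viewed as a discrete category. Let $\U_t$ be the poset of admissible sets for the type $t$, and let $\pi\colon\U=\coprod_t\U_t\to\mathcal T$ be the projection. We regard $\mathcal T$ and $\U$ as operads with only unary operations. There is an inclusion $\mathcal T\to\M$, and the cappings define a map $\U\to\D$ over it. Restriction along these maps has left adjoints
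\[
\Free_\M\colon\Fun(\mathcal T,\V)\to\Alg_\M(\V),\qquad\Free_\D\colon\Fun(\U,\V)\to\Alg_\D(\V).
\]

\begin{lemma}\label{lem:free}
Let $\kappa$ be saturated. For every $X\in\Fun(\mathcal T,\V)$ the map
\[
\beta_X\colon\Free_\D(\pi^*X)\to F(\Free_\M X)
\]
induced by the inclusion of generators is an equivalence.
\end{lemma}
\begin{proof}
Fix a color $(t,I)$. Let $\E_t$ be the groupoid of operations of $\M$ with output $t$, whose morphisms are the renumberings of vertices. Let $\E_{t,I}$ be the category of operations of $\D$ with output $(t,I)$, whose morphisms are renumberings combined with cappings at the vertices. By the formula for free algebras \cite[section 3.1.3]{HA}, the value of $\beta_X$ at $(t,I)$ is the map
\[
\colim_{\E_{t,I}}\ \bigotimes_vX(t_v)\longrightarrow\colim_{\E_t}\ \bigotimes_vX(t_v)
\]
induced by the forgetful functor $\E_{t,I}\to\E_t$. This functor lifts isomorphisms, and its target is a groupoid. Its comma categories are therefore equivalent to its fibers. The fiber over $\Gamma$ is the poset of orientations of $\Gamma$ with boundary $I$. It is a point for the unit graph. In all other cases it is nonempty by saturation, and hence contractible by Lemma \ref{lem:contr}. So the functor is cofinal \cite[Theorem 4.1.3.1]{HTT}.
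\end{proof}

Both $\infty$-categories of algebras are presentable, and their sifted colimits are computed colorwise \cite[section 3.2.3]{HA}. In particular $F$ preserves sifted colimits. By Lemma \ref{lem:free} the composite $F\circ\Free_\M$ preserves all colimits. So $F$ preserves the initial object and the coproduct of any two free algebras. By monadicity every algebra is the geometric realization of a simplicial object whose terms are free. Since
\[
|P_\bullet|\sqcup|P'_\bullet|\simeq|P_\bullet\sqcup P'_\bullet|,
\]
the functor $F$ preserves finite coproducts, and hence all small colimits. By the adjoint functor theorem \cite[Corollary 5.5.2.9]{HTT} it has a right adjoint $R$.

Passing to right adjoints in Lemma \ref{lem:free} gives $R(Q)|_{\mathcal T}\simeq\pi_*(Q|_\U)$, where $\pi_*$ is right Kan extension. The value of the right-hand side at $t$ is the limit of $Q$ over $\U_t$. This proves \eqref{equ:R}.

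Now let $\V$ be any symmetric monoidal $\infty$-category with finite limits. After enlarging the universe we may assume that $\V$ is small. The presheaf category $\mathcal P(\V)$ is presentably symmetric monoidal under Day convolution, and the Yoneda embedding is symmetric monoidal \cite[Corollary 4.8.1.12]{HA}. Algebras in $\V$ thus form the full subcategory of algebras in $\mathcal P(\V)$ with representable components. The functor $F$ preserves this condition. So does $R$, by \eqref{equ:R}, because the Yoneda embedding preserves finite limits. The adjunction therefore restricts to algebras in $\V$.
\hfill\qed

\subsection{Version with operations without inputs}\label{sec:closed}
We now include nullary operations and the components $P((g,0))$. In this subsection a type is any pair $(g,S)$ with $0\leq g\leq\gamma$ and $(g,|S|)\neq(1,0)$. This covers all stable types of \cite{GK}. The exception ensures that substitution never produces a circle without vertices. We allow all bounds with $0\leq\kappa(g,n)\leq n$ and $\kappa(0,2)\leq1$, and we define $\M$ and $\D$ as before. Put
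\[
\kappa^*(g,n)=\min(n-\epsilon(g,n),\,N_0-2g),\qquad
\epsilon(g,n)=\begin{cases}
1&\text{if $(g,n)=(0,2)$,}\\
1&\text{if $n$ is odd and $2g+n-1>\gamma$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm:closed}
With these conventions Theorem \ref{thm:main} holds with {\rm(a)} replaced by $\kappa\geq\kappa^*$, and Theorem \ref{thm:right} holds for $\kappa=\kappa^*$.
\end{thm}

For $\gamma=0$ we have $\kappa^*(0,n)=\min(n,1)$, which gives operads and pointed right modules in all arities.

\begin{proof}
A proper connected subgraph has a leg, so it is again an operation of $\M$. All arguments above therefore apply unchanged, except for Lemmas \ref{lem:exist} and \ref{lem:nonexist}. We prove their analogs.

\emph{The bound $\kappa^*$ is saturated.} As in Lemma \ref{lem:exist}, it suffices to find a vertex $v$ with $I\cap S_v$ admissible. The induction step is the same, since each remaining component receives an input. Suppose that there is no such vertex, and consider \eqref{equ:count} with $N=N_0$. Each vertex is of one of the following kinds.
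\begin{enumerate}
\item It has $2g_v+k_v>N_0$. It contributes at least $N_0-1$.
\item It does not meet $I$, the number $|S_v|$ is odd, and $2g_v+|S_v|-1>\gamma$. It contributes at least $\gamma$.
\item It does not meet $I$ and has type $(0,2)$. It contributes $0$.
\end{enumerate}
For $\gamma=\infty$ only the third kind exists. For finite $\gamma$ all contributions are non-negative and their sum is at most $N_0-2<2\gamma$. In both cases there is no vertex of the first kind and at most one of the second kind. In particular $I=\emptyset$.

If all vertices are of the third kind, then $\Gamma$ is a chain or a cycle. These are excluded, since $\kappa^*(0,2)=1$ and $(1,0)$ is not a type. If exactly one vertex $v$ is of the second kind, then \eqref{equ:count} gives $2g+|S|=2g_v+|S_v|$. Hence $\epsilon(g,|S|)=1$, and $I=\emptyset$ is not admissible. This is again a contradiction.

\emph{If $\kappa(g,n)<k:=\kappa^*(g,n)$, then some graph has no orientation.} If $k$ is even, take a vertex of type $(g,n)$ with $k/2$ loops. This graph has genus at most $\gamma$, and it is not of type $(1,0)$ because $\kappa^*(0,2)=1$.

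If $k$ is odd, then $2g+k-1\leq\gamma$. Indeed, this is clear for $\gamma=0$ and for $(g,n)=(0,2)$. In all other cases parity forces $k=n$ and $\epsilon(g,n)=0$, which gives the inequality. Take two vertices of type $(g,n)$, each with $(k-1)/2$ loops, and join them by an edge. The genus $2g+k-1$ is even and at most $\gamma$, so this is an operation of $\M$.

In either graph an orientation would need at least $k$ outputs at a vertex of type $(g,n)$.
\end{proof}

\begin{rem}
We make no claim about the type $(1,0)$ or about bounds with $\kappa(0,2)=2$. In the latter case the unit of a modular operad also gives a copairing in $F(P)$, and the proof of Proposition \ref{prop:fail} does not apply.
\end{rem}

\section{Application: Formality and modular envelopes}
We return to the conventions of the introduction.

\subsection{Proof of Corollary \ref{cor:formal}}
Let $\Free(b)$ be the free $\kappa$-truncated dg properad on the trivial $S_2$-representation, placed in degree zero and genus zero, with two inputs and no output. It is cofibrant, and pointed objects are the objects under $\Free(b)$. Choose a cofibrant replacement $\Free(b)\to Q$ of the pointed object $F(P)$. Restriction along this cofibration is a fibration of mapping spaces, and its fiber over $b$ is the space of pointed maps. With Theorem \ref{thm:main} we obtain a homotopy fiber sequence
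\[
\Map^h_{\ModOp_\gamma}(P,P')\to\Map^h_{\Prd_\kappa}(F(P),F(P'))\to\Map^h_{\Prd_\kappa}(\Free(b),F(P')).
\]
The base has $\pi_j=H^{-j}(P'((0,2)))^{S_2}$ for all $j\geq0$. This gives the long exact sequence, and exactness at $\pi_0$ is the criterion for morphisms.

We have $F(H(P))=H(F(P))$, so formality of $P$ implies formality of $F(P)$. Conversely, suppose that $F(P)$ and $F(H(P))$ are isomorphic in the homotopy category of unpointed objects. After composing with an automorphism of $F(H(P))$ we may assume that the isomorphism induces the identity on cohomology. It then preserves the class of $b$, so it comes from a morphism $P\to H(P)$ in the homotopy category of modular operads. This morphism induces the identity on cohomology and is therefore an isomorphism.
\hfill\qed

\subsection{Proof of Corollary \ref{cor:env}}
The functor $F$ commutes with restriction to genus zero, and the map in the statement is the mate of this identification. By Theorem \ref{thm:right} with $N=\infty$, its source and target preserve colimits in $P$. So we may assume that $P=\Free_\M X$ is a free cyclic operad.

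Extend $X$ to a collection $X'$ in all genera by initial objects. Then
\[
\Env_{mod}(\Free_\M X)\simeq\Free_\M X',\qquad\Env_{prpd}(\Free_\D\pi^*X)\simeq\Free_\D\pi^*X'.
\]
Consider the composite
\[
\Env_{prpd}(\Free_\D\pi^*X)\xrightarrow{\Env_{prpd}(\beta_X)}\Env_{prpd}(F(\Free_\M X))\longrightarrow F(\Env_{mod}(\Free_\M X)).
\]
It is induced by the inclusion of generators, so under the identifications above it is $\beta_{X'}$. Both $\beta_X$ and $\beta_{X'}$ are equivalences by Lemma \ref{lem:free}. Hence so is the second arrow.
\hfill\qed

\end{document}
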